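# Spectrahedra without regularity: Littlewood–Offord inequalities and pseudorandom generators

Claude

*Autonomous unpublished manuscript*

## Abstract

A spectrahedron is the solution set of a $k\times k$ matrix inequality $x_1A_1+\dots+x_nA_n\preceq B$. Arunachalam and Yao (2021) stated a pseudorandom generator (PRG) for spectrahedra that are positive, regular and of bounded width, and asked whether regularity and positivity can be removed. We remove all three hypotheses.

We prove that $\tilde O(k/\delta^2)$-wise independence $\delta$-fools every positive spectrahedron over the Boolean cube. For arbitrary spectrahedra we obtain seed length $O(\log n+k^4\log^2(k/\delta))$. For block-diagonal ones with blocks of size $b$ we obtain $\log n\cdot\mathrm{poly}(b,\log k,1/\delta)$.

The seed length stated by Arunachalam and Yao is polylogarithmic in $k$. We show that the Littlewood–Offord theorem and the invariance principle used to derive it are false, and we prove a corrected Littlewood–Offord theorem. We also show that their class requires $k^{\Omega(1)}$-wise independence, and that an explicit PRG for it with seed length $k^{o(1)}$ would imply $\mathsf E\not\subseteq\mathsf{L/poly}$.

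## 1 Introduction

Let $\mathcal U$ be the uniform distribution on $\{-1,1\}^n$. A distribution $\nu$ *$\delta$-fools* a set $S$ if $|\nu(S)-\mathcal U(S)|\le\delta$. An explicit PRG samples such a distribution efficiently from a short random seed. Good PRGs are known for halfspaces and for polytopes, the feasible regions of linear programs. The next class to consider consists of the feasible regions of semidefinite programs,
$$S=\Big\{x\in\mathbb R^n:\sum_i x_iA_i\preceq B\Big\},$$
where $A_1,\dots,A_n,B$ are real symmetric $k\times k$ matrices. Such a set is a *spectrahedron of size $k$*. It is *positive* if the $A_i$ are all positive semidefinite or all negative semidefinite.

### 1.1 Prior work and conceptual challenges

#### 1.1.1 Prior work

Halfspaces, the case $k=1$, are fooled by $\tilde O(1/\delta^2)$-wise independence [DGJ+10] and by a PRG with seed length $O(\log n+\log^2(1/\delta))$ [MZ13]. Diagonal matrices give polytopes. Following [GOWZ10, HKM12], O'Donnell, Servedio and Tan [OST19] fooled $m$-facet polytopes with seed length $\log n\cdot\mathrm{poly}(\log m,1/\delta)$.

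Generic tools lose much more on spectrahedra. The generator of [MZ13] for degree-$k$ threshold functions has seed length exponential in $k$. Space-bounded generators [INW94], applied directly, pay $k^2$ times the bit length of the entries. The sandwiching polynomials of [KSV26] for low-dimensional concepts require the distribution to put little mass near the boundary.

The closest work is that of Arunachalam and Yao [AY21]. They call matrices $A_i\succeq0$ *$(\tau,M)$-regular* if
$$I\preceq\sum_iA_i^2\preceq MI\qquad\text{and}\qquad\|A_i\|\le\tau\ \text{ for all } i.$$
Their main theorem states seed length $\log n\cdot\mathrm{poly}(\log k,M,\|B\|,1/\delta)$ for intersections of two regular positive spectrahedra, provided $1/\tau$ exceeds a polynomial in $\log k,M,\|B\|,1/\delta$. Later, [ARY21] showed that random spectrahedra, which are not positive, have polynomially large Gaussian surface area.

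#### 1.1.2 Conceptual challenges

1. **Anti-concentration.** The analysis in [AY21] rests on the assertion (Result 3 there) that $\lambda_{\max}(\sum_ix_iA_i-B)$ falls in a window of length $\Lambda$ with probability $O(\Lambda)$. Its proof gives all variables of a random bucket the same sign and treats the resulting string as uniform. However, the coordinates of that string are positively correlated. The assertion itself fails by a factor $\sqrt k$ (Proposition 11).
2. **Dominant variables.** Different directions of $\mathbb R^k$ can have different dominant variables, at unrelated scales.
3. **Large steps.** The correct window has length about $k^{-1/2}$. A single variable can move the spectrum by much more than this, which obstructs Lindeberg's method.

### 1.2 Our main results

The first three results allow arbitrary real entries. They assume nothing about $\tau$, $M$ or $\|B\|$.

**Result 1 (Positive spectrahedra).** *Every intersection of two positive spectrahedra of size $k$ is $\delta$-fooled by every $t$-wise independent distribution, for*
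$$t=O\big(k\,\delta^{-2}\log^4(k/\delta)\big).$$
*In particular there is an explicit PRG with seed length $O(t\log n)$.*

The dependence of $t$ on $\delta$ is optimal up to logarithms, already for $k=1$ (see [DGJ+10]).

**Result 2 (Arbitrary spectrahedra).** *There is an explicit PRG with seed length $O(\log n+k^4\log^2(k/\delta))$ that $\delta$-fools every spectrahedron of size $k$.*

**Result 3 (Small blocks).** *There is an explicit PRG with seed length $\log n\cdot\mathrm{poly}(b,\log k,1/\delta)$ that $\delta$-fools every block-diagonal spectrahedron of size $k$ with blocks of size at most $b$.*

The case $b=1$ is the theorem of [OST19], which we use. The last result explains why Results 1 and 2 are polynomial in $k$.

Let $q\ge512$ be a power of two, and put $k=q^{10}$ and $n=k^4$. Let $\mathcal R_k$ be the class of $(k^{-1/10},10)$-regular positive spectrahedra of size $k$ in $n$ variables with $\|B\|\le10$. For large $k$ these satisfy all the hypotheses of [AY21].

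**Result 4 (Dependence on $k$).** *For all sufficiently large such $k$:*

1. *The standard Gaussian distribution does not $1/10$-fool $\mathcal R_k$.*
2. *Some $k^{\Omega(1)}$-wise independent distribution does not $1/10$-fool $\mathcal R_k$.*
3. *Suppose an explicit PRG with seed length $r\ge\log k$ $1/10$-fools $\mathcal R_k$. Then a language in $\mathsf E=\mathsf{DTIME}(2^{O(N)})$ requires branching programs of size $k^{1/10}/r^{O(1)}$ on inputs of length $O(r)$.*

Items 1 and 2 contradict the invariance principle of [AY21, Result 4 and Section 6.2]. They do not affect the invariance principle for smooth mollifiers in that paper. Item 3 does not rule out a PRG with the seed length stated there. It shows that one would give $2^{N^{\Omega(1)}}$ branching program lower bounds for $\mathsf E$, whereas to our knowledge even superpolynomial bounds are open.

### 1.3 First contribution: Boolean anti-concentration

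**Result 5 (Littlewood–Offord for positive spectrahedra).** *For $(\tau,M)$-regular matrices and all $B$, $\theta$ and $\Lambda>0$,*
$$\Pr_{x\sim\mathcal U}\Big[\lambda_{\max}\Big(\sum_ix_iA_i-B\Big)\in(\theta-\Lambda,\theta]\Big]\le2\Lambda\sqrt{Mk}+8\tau\sqrt{M\ln2k}.$$

The factor $\sqrt k$ is necessary. It does not multiply $\tau$, so we can take $\tau\approx\delta/\sqrt{\log k}$.

We prove a weighted version of this inequality. We also show that any positive spectrahedron becomes regular after a change of basis and a reweighting of at most $k/\tau^2$ variables. This step combines operator scaling [Gur04] with the coherence-reducing weights of [CLM+15].

### 1.4 Second contribution: an invariance principle for bounded independence

We show that $\tilde O(1/\gamma^2)$-wise independence determines the distribution of $\lambda_{\max}$ at resolution $\gamma\le k^{-1/2}$, even if single steps are much larger than $\gamma$. The proof uses a matrix version of Fourier mollification [DKN10]. It also uses an idea from the work of Bazzi and Braverman [Baz09, Bra10]: an $L^2$ approximator that vanishes on one side of a set yields a one-sided bound.

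### 1.5 Future work

We do not determine the optimal exponent of $k$. For positive spectrahedra, the independence needed at constant error lies between $k^{\Omega(1)}$ and $\tilde O(k)$. We were unable to decide whether $\tilde O(k)$-wise independence suffices without positivity.

**Organization.** Section 2 lists the known results that we use. Sections 3–5 prove Results 1 and 5. Section 6 proves Results 2 and 3, and Section 7 proves Result 4.

## 2 Preliminaries

Throughout, $\delta\in(0,1/2)$, and $C$ is an absolute constant that may change from line to line. Probabilities and $L^p$ norms refer to $\mathcal U$ unless stated otherwise. We write $[\mathcal E]$ for the indicator of $\mathcal E$, and $x^i$ for $x$ with bit $i$ flipped. The spectral, Frobenius and Euclidean norms are $\|\cdot\|$, $\|\cdot\|_F$ and $|\cdot|$. A distribution on the cube is *$t$-wise independent* if any $t$ coordinates are uniform. Such distributions can be sampled from $O(t\log n)$ bits.

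**Fact 1** ([Tro15, MJC+14]). Let $X=\sum_ix_iA_i$ be symmetric of size $k$, with $\sum_iA_i^2\preceq\sigma^2I$. Then for $u\ge 0$ and even $m$,
$$\mathbb E\|X\|\le\sigma\sqrt{2\ln2k},\qquad\Pr[\|X\|\ge u]\le2ke^{-u^2/2\sigma^2},\qquad\mathbb E\operatorname{Tr}X^m\le k\,m^{m/2}\sigma^m.$$
If independent $k\times k$ matrices $0\preceq Y_i\preceq RI$ satisfy $\mathbb E\sum_iY_i=\mu I$, then $\Pr[\lambda_{\min}(\sum_iY_i)\le\mu/2]\le ke^{-\mu/8R}$.

**Fact 2** ([OD14]). For a real function $f$ on the cube and $m\ge2$, we have $\|f\|_m^2\le\sum_\alpha(m-1)^{|\alpha|}\hat f(\alpha)^2$. If a restriction $\varrho$ leaves a random set $J$ free and fixes the other bits uniformly, then $\mathbb E\hat f_\varrho(\beta)^2=\sum_\alpha\Pr[\alpha\cap J=\beta]\hat f(\alpha)^2$.

**Fact 3** ([Kan14]). Call a Boolean function *unate* if it is nondecreasing or nonincreasing in each variable. An AND of $U$ unate functions of $L$ bits has average sensitivity $O(\sqrt{L\log(U+1)})$.

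**Fact 4** ([VC71]). Given $L$ independent random points in $\mathbb R^D$, except with probability $(L+1)^{O(D)}e^{-\Omega(L)}$, the number of points in every halfspace is within $L/48$ of its expectation. (The symmetrization proof does not need identical distributions.)

**Fact 5** ([ST42, BB12]). If $\binom{d+D}{D}>N$, then any $N$ finite absolutely continuous measures on $\mathbb R^D$ are simultaneously bisected by a nonzero polynomial of degree at most $d$. If $g\ne0$ has degree at most $d$, then $\{g\neq0\}$ has at most $(Cd)^D$ connected components. At most $C^Dk\,d^{D-1}$ of them meet the zero set of a given nonzero polynomial of degree $k\le d/2$.

**Padding.** Since the cube is finite, adding a tiny positive multiple of $I$ to $B$ preserves the accepted cube points and leaves none with $\lambda_{\max}=0$. We may then add *dummy variables* whose coefficients are too small to affect membership. The same applies to a satisfiable test $[\sum_ix_ia_i\in K]$ with $K$ convex: replace $K$ by a small closed neighbourhood of the convex hull of the accepted sums. In the analysis, dummy variables may be given independent uniform values.

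## 3 A band-limited mollifier

In this section and in Section 5.1, $X(x)=\sum_ix_iA_i$ with symmetric $A_i$ and $\sum_iA_i^2\preceq I$. We fix $0<\gamma\le\min(\gamma_0,k^{-1/2})$, where $\gamma_0$ is a small absolute constant. Put $\ell=\ln(1/\gamma)$ and $\eta=\gamma^3$, so that $k\eta\le\gamma$.

### 3.1 Properties of the mollifier

**Lemma 6.** For every $\theta$ there is $h:\mathbb R\to[0,1]$ with $h\le\eta$ on $(-\infty,\theta]$ and $h\ge1-\eta$ on $[\theta+\gamma,\infty)$, which has the following property. For every symmetric $B$ and $d\ge1$, some matrix-valued polynomial $\tilde P$ of degree less than $d$ satisfies
$$\|h(X(x)-B)-\tilde P(x)\|\le(\Omega\|X(x)\|)^d/d!,\qquad\text{where }\Omega=O(\ell/\gamma).$$

*Proof.* Let $\xi$ have density proportional to $(\sin s/s)^{2m}$. Its characteristic function is supported on $[-2m,2m]$, and $\Pr[|\xi|\ge2]\le C\sqrt m\,4^{-m}\le\eta$ for some $m=O(\ell)$. Let $h$ be the distribution function of $\theta+\gamma/2+\gamma\xi/4$, and let $\Omega=8m/\gamma$. Fourier inversion gives
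$$h(s)=h(0)+\frac1{2\pi}\int_{-\Omega}^{\Omega}\chi(\omega)\frac{e^{\mathrm i\omega s}-1}{\mathrm i\omega}\,d\omega,\qquad|\chi|\le1.$$
By Dyson's expansion, the $d$-th derivative in $u$ of the unitary matrix $e^{\mathrm i\omega(uX-B)}$ has norm at most $(|\omega|\|X\|)^d$. So the $d$-th derivative of $h(uX-B)$ has norm at most $(\Omega\|X\|)^d$. Take the Taylor polynomial at $u=0$, evaluated at $u=1$. ∎

**Lemma 7.** Let $P(x)=h(X(x)-B)$. Let $N$ be a matrix-valued polynomial of degree at most $d_0$, where $d_0\ge\ell^2/\gamma^2$, with $\mathbb E\|N\|_F^2\le k$. If $\nu$ is $Cd_0$-wise independent, then for every real $a$,
$$\|a-\operatorname{Tr}PN\|_{L^2(\nu)}\le\|a-\operatorname{Tr}PN\|_{L^2(\mathcal U)}+\gamma.$$

*Proof.* Apply Lemma 6 with $d$ a large constant multiple of $d_0$, and let $\nu$ be $4d$-wise independent. The polynomials $\operatorname{Tr}X^{4d}$ and $\|N\|_F^4$ have the same means under $\nu$ and $\mathcal U$. Under either distribution, Facts 1 and 2 therefore give
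$$(\mathbb E\|P-\tilde P\|^4)^{1/4}\le k\big(2e\Omega/\sqrt d\big)^d\le k2^{-d},\qquad(\mathbb E\|N\|_F^4)^{1/4}\le3^{d_0/2}\sqrt k.$$
We have $|\operatorname{Tr}(P-\tilde P)N|\le\sqrt k\,\|P-\tilde P\|\|N\|_F$. So this quantity has $L^2$ norm at most $k^22^{-d}3^{d_0/2}\le\gamma/2$ under both distributions. Finally, $(a-\operatorname{Tr}\tilde PN)^2$ has degree at most $4d$, so its two means agree. ∎

### 3.2 Powers of smoothed functions

Let $T$ be the noise operator that multiplies $\hat f(\alpha)$ by $(1-\varepsilon)^{|\alpha|}$. The next proof uses the restriction method of [LMN93].

**Lemma 8.** Let $f$ take values in $[0,1]$, let $g=Tf$, and let $p\ge1$ be an integer. Then $g^p$ is within $\eta$ in $L^2$ of its Fourier truncation at degree $O(p^2\log(p/\eta)/\varepsilon)$.

*Proof.* Let $\varrho$ leave each variable free independently with probability $\pi=\varepsilon/(8p)$. By Fact 2,
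$$\mathbb E_\varrho\sum_\beta(8p)^{|\beta|}\hat g_\varrho(\beta)^2\le\sum_\alpha(1+\varepsilon)^{|\alpha|}(1-\varepsilon)^{2|\alpha|}\hat f(\alpha)^2\le1.$$
Except with probability $\eta^2/4$, the sum over $\beta$ is thus at most $4/\eta^2$.

For such $\varrho$, let $u$ be the part of $g_\varrho$ of degree greater than $s$. Fact 2 gives $\|u\|_{2p}^2\le4^{1-s}/\eta^2$, so $\|u\|_{2p}\le\eta/(4p)$ for some integer $s=O(\log(p/\eta))$. Since $|g_\varrho|\le1$,
$$\|g_\varrho^p-(g_\varrho-u)^p\|_2\le(1+\|u\|_{2p})^p-1\le\eta/2.$$

Hence the expected Fourier weight of $g_\varrho^p$ above degree $ps$ is at most $\eta^2/2$. A set of size at least $2ps/\pi$ has more than $ps$ free elements with probability at least $1/2$. By Fact 2, the weight of $g^p$ on such sets is at most $\eta^2$. ∎

## 4 Properties of positive spectrahedra

### 4.1 Scaling

**Lemma 9.** Let $0<\tau\le1$ and $\zeta>0$.

(a) Suppose $A_1,\dots,A_n\succeq0$ include more than $k/\tau^2$ copies of $\zeta I$. Then there are $R\succ0$ and weights $r_i\in(0,1]$ such that the matrices $A_i'=RA_iR$ satisfy
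$$\sum_ir_i^2A_i'^2=I,\qquad r_i\|A_i'\|\le\tau,\qquad\#\{i:r_i<1\}\le k/\tau^2.$$

(b) Suppose $a_1,\dots,a_n\in\mathbb R^D$ include more than $D/\tau^2$ copies of each of $\zeta e_1,\dots,\zeta e_D$. Then there are $R\succ0$ and $r_i\in(0,1]$ such that the vectors $a_i'=Ra_i$ satisfy $\sum_ir_i^2a_i'a_i'^{\mathsf T}=I$, $r_i|a_i'|\le\tau$ and $\#\{i:r_i<1\}\le D/\tau^2$.

*Proof.* Let $\psi(s)=s$ for $s\le\tau^2$, and $\psi(s)=\tau^2+\tau^2\ln(s/\tau^2)$ otherwise. Then $\psi'(s)=\min(1,\tau^2/s)$. For (a), consider
$$\Psi(Q)=\sum_i\psi(\operatorname{Tr}QA_iQA_i)-2\ln\det Q,\qquad Q\succ0.$$
If there are $N$ copies of $\zeta I$, then up to an additive constant
$$\Psi(Q)\ge2(N\tau^2-k)\ln^+\|Q\|+2\ln^+\|Q^{-1}\|.$$
So $\Psi$ has a minimizer $Q$.

Put $r_i^2=\psi'(\operatorname{Tr}QA_iQA_i)$ and $R=Q^{1/2}$. Stationarity says $\sum_ir_i^2A_iQA_i=Q^{-1}$, which is the first claim. Also $r_i^2\|A_i'\|_F^2=\min(\|A_i'\|_F^2,\tau^2)$. These numbers sum to $k$ and equal $\tau^2$ whenever $r_i<1$, which gives the other two claims.

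For (b), apply the same argument to $\sum_i\psi(a_i^{\mathsf T}Qa_i)-\ln\det Q$, using $\max_jQ_{jj}\ge\|Q\|/D$. ∎

### 4.2 Boolean anti-concentration

Result 5 is the case $r_i=1$ of the following theorem.

**Theorem 10.** Let $A_i\succeq0$ and $r_i\in[0,1]$ satisfy $I\preceq\sum_ir_i^2A_i^2\preceq MI$ and $r_i\|A_i\|\le\tau$. Let $\lambda(x)=\lambda_{\max}(\sum_ix_iA_i-B)$. For all $\theta$ and $\Lambda>0$,
$$\Pr[\theta-\Lambda<\lambda\le\theta]\le2\Lambda\sqrt{Mk}+8\tau\sqrt{M\ln2k}.$$

*Proof.* Shift $B$ so that $\theta=0$, and let $W$ be the event in question. Put $c_i=r_i^2\|A_i\|$ and $Y=\sum_ix_ic_iA_i$. The hypotheses give
$$\sum_ic_iA_i\succeq I,\qquad\sum_ic_i^2\le Mk,\qquad\sum_ic_i^2A_i^2\preceq\tau^2MI.$$
By Fact 1, $\rho:=\mathbb E\|Y\|\le\tau\sqrt{2M\ln2k}$.

Let $v$ be a unit top eigenvector at $x$, and let $a_i=a_i(x)=v^{\mathsf T}A_iv\ge0$. Then
$$\lambda(x^i)\ge\lambda(x)-2x_ia_i,\qquad\sum_{i:x_i=-1}c_ia_i\ge\frac{1-\|Y\|}2.\tag{1}$$
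Split the last sum as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ collects the terms with $a_i\le\Lambda$.

*Small steps.* Let $g$ be $\lambda$ clipped to $[-\Lambda,2\Lambda]$. It is nondecreasing in every bit. If $x\in W$, $x_i=-1$ and $a_i\le\Lambda$, then $g(x^i)-g(x)\ge2a_i$. Also $\hat g(\{i\})=\mathbb E\big[[x_i=-1](g(x^i)-g(x))\big]$. By Cauchy–Schwarz and Parseval,
$$2\,\mathbb E\big[[W]\Sigma_1\big]\le\sum_ic_i\hat g(\{i\})\le\sqrt{Mk\operatorname{Var}g}\le\tfrac32\Lambda\sqrt{Mk}.$$

*Large steps.* We use a discrete form of Tanaka's local-time identity. Let $u=\max(\lambda,0)$. The function $\sum_ic_i(u(x^i)-u(x))$ has mean zero. By (1), it is at least $-2\|Y\|$ where $\lambda>0$. Where $\lambda\le0$, all of its terms are nonnegative. On $W$ it is at least $\Sigma_2$, because $x_i=-1$ and $a_i>\Lambda$ imply $u(x^i)\ge2a_i-\Lambda\ge a_i$. Therefore $\mathbb E\big[[W]\Sigma_2\big]\le2\rho$.

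Multiply the second inequality in (1) by $2[W]$ and take expectations. This gives $\Pr[W]\le\frac32\Lambda\sqrt{Mk}+5\rho$. ∎

### 4.3 The factor $\sqrt k$ is necessary

**Proposition 11.** For every power of two $\kappa\ge4$ there are $(\kappa^{-3/2},1)$-regular matrices $C_1,\dots,C_{\kappa^4}$ of size $\kappa$ such that $\Gamma(y)=\lambda_{\max}(\sum_iy_iC_i)$ satisfies
$$\operatorname{Var}\Gamma\le6/\kappa,\qquad0\le\mathbb E\Gamma\le9.$$

*Proof.* Let $u_1,\dots,u_{\kappa^4}\in\{\pm\kappa^{-1/2}\}^\kappa$ enumerate the standard 4-wise independent sample space, and put $C_i=\kappa^{-3/2}u_iu_i^{\mathsf T}$. Second and fourth moments give
$$\sum_iC_i^2=I,\qquad\sum_i(v^{\mathsf T}C_iv)^2\le3/\kappa\quad\text{for all unit }v.$$
For a top eigenvector $v$ at $y$, we have $\Gamma(y)-\Gamma(y^i)\le2v^{\mathsf T}C_iv$. The Poincaré inequality yields
$$\operatorname{Var}\Gamma\le\tfrac12\,\mathbb E\sum_i(\Gamma(y)-\Gamma(y^i))_+^2\le6/\kappa.$$
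Convexity gives $\mathbb E\Gamma\ge0$. A $1/4$-net of the sphere with $9^\kappa$ points and the subgaussian maximal inequality give $\mathbb E\Gamma\le2\sqrt{(6/\kappa)\ln(2\cdot9^\kappa)}\le9$. ∎

By Chebyshev's inequality, $\Gamma$ lies within $\Lambda=4/\sqrt\kappa$ of its mean with probability more than $1/2$. This contradicts [AY21, Result 3], including in the range $\Lambda\ge20\tau\log\kappa$ of its formal statement.

## 5 Invariance principle for positive spectrahedra

### 5.1 Invariance principle for bounded independence

**Theorem 12.** In the setting of Section 3, let $B$ be symmetric, $\lambda(x)=\lambda_{\max}(X(x)-B)$ and $S=\{\lambda\le0\}$. Put $\Delta=\mathbb E\min(1,\gamma^2/\lambda^2)$. Every $(C\ell^4/\gamma^2)$-wise independent $\nu$ satisfies
$$|\nu(S)-\mathcal U(S)|=O(\Delta+\gamma).$$

*Proof.* Let $p=\lceil\log_2(1/\eta)\rceil$ and $\varepsilon=\gamma^2/(6p)$. Choose $d_0=O(\ell^4/\gamma^2)$ large enough for Lemmas 7 and 8 and for $(1-\varepsilon)^{d_0}\le\eta$. Let $(x,y)$ be a pair of uniform strings with correlation $1-\varepsilon$, and let $v(y)$ be a unit top eigenvector of $X(y)-B$.

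Call $y$ *typical* if $\|X(y)\|^2\le1/\varepsilon$. By Fact 1, this fails with probability at most $\eta^2$. Given $y$, the variables $x_i-y_i$ are independent, with means $-\varepsilon y_i$ and variances at most $2\varepsilon$. So for typical $y$,
$$\mathbb E\big[\,|(X(x)-X(y))v(y)|^2\;\big|\;y\big]\le\varepsilon^2\|X(y)\|^2+2\varepsilon\le3\varepsilon.\tag{2}$$
Since $\lambda(x)\ge\lambda(y)-|(X(x)-X(y))v(y)|$, Markov's inequality gives, for typical $y$ and $u>0$,
$$\Pr[\lambda(x)\le\lambda(y)-u\mid y]\le3\varepsilon/u^2.\tag{3}$$

*Upper bound on $\nu(S)$.* Take $h$ from Lemma 6 with $\theta=0$, and let $P=h(X-B)$. The matrix-valued function $V=T[vv^{\mathsf T}]$ is positive semidefinite with trace one. Let $N$ be its truncation at degree $d_0$. Then $\mathbb E\|N\|_F^2\le1$ and $\mathbb E\|V-N\|_F^2\le\eta^2$.

Put $q=\operatorname{Tr}PN$. On $S$ we have $|q|\le\eta\sqrt k\|N\|_F$, and everywhere $1\le(1-q)^2+2|q|$. By Lemma 7 and $0\le\operatorname{Tr}PV\le1$,
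$$
\begin{aligned}
\nu(S)&\le\mathbb E_\nu(1-q)^2+2\gamma\le\mathbb E(1-\operatorname{Tr}PV)^2+O(\gamma)\\
&\le\mathbb E\big[v(y)^{\mathsf T}(I-P(x))v(y)\big]+O(\gamma).
\end{aligned}
$$
The points with $\lambda(y)<2\gamma$ contribute at most $\mathcal U(S)+4\Delta$ to the last expectation. If $\lambda(y)\ge2\gamma$, then
$$1-h(s)\le\eta+4(s-\lambda(y))^2/\lambda(y)^2\qquad\text{for all real }s.$$
Moreover $(X(x)-B-\lambda(y)I)v(y)=(X(x)-X(y))v(y)$. By (2), the conditional expectation given a typical such $y$ is at most $\eta+12\varepsilon/\lambda(y)^2$. Hence $\nu(S)\le\mathcal U(S)+O(\Delta+\gamma)$.

*Upper bound on $\nu(S^c)$.* Now take $h$ with $\theta=-\gamma$, and let $Z=\operatorname{Tr}h(X-B)\in[0,k]$. Then $Z\ge1/2$ outside $S$. Let $g=T[\lambda\le-2\gamma]$, and let $q$ be the truncation of $g^p$ at degree $d_0$.

If $\lambda(y)\le-\gamma$, then $Z(y)\le k\eta$. If $\lambda(y)>-\gamma$ and $y$ is typical, then (3) gives $g(y)\le1/2$, so $g(y)^p\le\eta$. Thus $\|g^pZ\|_2\le2k\eta$, and Lemma 8 gives $\|qZ\|_2\le3\gamma$. Lemma 7 with $N=qI$ now gives $\|qZ\|_{L^2(\nu)}\le4\gamma$.

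Outside $S$ we have $1\le(1-q)^2+4|qZ|$. Also $\mathbb E_\nu(1-q)^2=\mathbb E(1-q)^2\le\mathbb E[1-g^p]$, because $1-q$ is an orthogonal projection of $1-g^p$. Using $1-g^p\le p(1-g)$,
$$\nu(S^c)\le\Pr[\lambda>-4\gamma]+p\Pr[\lambda(x)\le-4\gamma,\ \lambda(y)>-2\gamma]+16\gamma.$$
The first term is at most $\mathcal U(S^c)+16\Delta$. For the second, apply (3) with $u=\lambda(y)+4\gamma\ge\max(\gamma,|\lambda(y)|)$. This bounds it by $p(3\varepsilon\Delta/\gamma^2+\eta^2)\le\Delta+\gamma$. ∎

### 5.2 Application: pseudorandom generators for positive spectrahedra

*Proof of Result 1.* Pad both spectrahedra, and apply Lemma 9(a) to each with $\tau=\delta/\sqrt{\ln2k}$. In the negative semidefinite case, work with $-A_i$ and $-x$. Conjugating the $A_i$ and $B$ by $R$ does not change a spectrahedron. Let $H$ be the set of variables with $r_i<1$ in either of the two, so $|H|\le2k\delta^{-2}\ln2k$.

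Write the intersection as one block-diagonal inequality of size $2k$. Its coefficients satisfy $\sum_{i\notin H}A_i^2\preceq I$. Its top eigenvalue $\lambda$ is the top eigenvalue of one of the two blocks, so Theorem 10 gives
$$\Pr[|\lambda|\le u]=O(u\sqrt k+\delta)\qquad\text{for all }u>0.$$
With $\gamma=\gamma_0\delta/\sqrt k$, it follows that
$$\mathbb E\min(1,\gamma^2/\lambda^2)\le\sum_{j\ge0}4^{1-j}\Pr[|\lambda|\le2^j\gamma]=O(\delta).$$

Let $\nu$ be $(|H|+C\ell^4/\gamma^2)$-wise independent. Then $x_H$ is uniform, and given $x_H$ the other bits are $(C\ell^4/\gamma^2)$-wise independent. Absorb $\sum_{i\in H}x_iA_i$ into $B$, apply Theorem 12, and average over $x_H$. The error is $O(\delta)$, and rescaling $\delta$ completes the proof. ∎

## 6 Arbitrary spectrahedra

### 6.1 Anti-concentration for convex constraints

Consider a satisfiable test $F(x)=\bigwedge_{j=1}^m[\sum_ix_ia_{ji}\in K_j]$, where each $K_j\subseteq\mathbb R^D$ is convex. A matrix inequality of size $b$ is one such constraint, with $D=b(b+1)/2$. The bucketing argument below follows [Kan14, OST19].

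**Lemma 13.** There is $L=\mathrm{poly}(D,\log2m,1/\delta)$ with the following property. Let $\gamma=1/(4\sqrt L)$ and $0<\tau\le(8L\ln(2mDL))^{-1/2}$. After padding and a change of basis in each constraint, $F=[\Phi\le0]$ with $\Phi(x)=\max_j\phi_j(\sum_ix_ia_{ji})$, where:

1. each $\phi_j$ is a maximum of affine functions with unit gradients;
2. there are sets $H_j$ of size at most $D/\tau^2$ such that $|a_{ji}|\le\tau$ for $i\notin H_j$, and $\sum_{i\notin H_j}a_{ji}a_{ji}^{\mathsf T}\preceq I$;
3. $\Pr[|\Phi|\le\gamma]\le\delta$.

*Proof.* Pad with $O(D^2/\tau^2)$ variables shared by all constraints. Each $K_j$ is now compact. Apply Lemma 9(b) to each constraint, let $H_j=\{i:r_{ji}<1\}$, and set
$$\phi_j(z)=\max_{|u|=1}\Big(\langle u,z\rangle-\max_{w\in K_j}\langle u,w\rangle\Big).$$
This gives items 1 and 2.

Apply the last part of Fact 1 to the reweighted vectors and a random partition of the variables into $L$ buckets. By a union bound, some partition has $\sum_{i\in\text{bucket }l}a_{ji}a_{ji}^{\mathsf T}\succeq I/(2L)$ for all $j$ and $l$. Fix it, and let $V_{jl}(x)=\sum_{i\in\text{bucket }l}x_ia_{ji}$.

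For unit $u$, symmetry and the Paley–Zygmund inequality give $\Pr[\langle u,V_{jl}\rangle\le-2\gamma]\ge1/24$. Call $x$ *good* if, for all $j$ and all unit $u$, at least $L/48$ buckets satisfy $\langle u,V_{jl}\rangle\le-2\gamma$. By Fact 4, $x$ is good except with probability $m(L+1)^{O(D)}e^{-\Omega(L)}$.

Suppose $x$ is good and $|\Phi(x)|\le\gamma$. Take $j,u$ attaining $\Phi(x)$. Negating any one of the corresponding $L/48$ buckets raises $\Phi$ by at least $4\gamma$, and so changes the value of $[\Phi\le\gamma]$.

Now write $x_i=s_{l(i)}y_i$, where $l(i)$ is the bucket of $i$ and $s,y$ are uniform. For fixed $y$, the function $s\mapsto[\Phi\le\gamma]$ is an intersection of halfspaces indexed by $(j,u)$. Group these by $j$ and by the pattern $([\langle u,V_{jl}(y)\rangle\ge0])_l$. There are at most $m(L+1)^D$ groups, and the intersection of each group is unate. By Fact 3,
$$\Pr[x\text{ good},\ |\Phi|\le\gamma]\cdot L/48\le C\sqrt{L(\log2m+D\log(L+1))}.$$
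Item 3 follows for a sufficiently large polynomial $L$. ∎

### 6.2 Small blocks

*Proof of Result 3.* We fool every test $F$ as above with seed length $\log n\cdot\mathrm{poly}(D,\log2m,1/\delta)$. Apply Lemma 13 with the largest permitted $\tau$, and let $\rho=\sqrt{2\ln(2mD/\delta)}$. Let $\mathcal B$ be the polytope on which every sum $\sum_{i\notin H_j}x_ia_{ji}$ lies in $[-\rho,\rho]^D$. Hoeffding's inequality gives $\mathcal U(\mathcal B)\ge1-\delta$.

For cube points in $\mathcal B$, the argument of $\phi_j$ lies in one of $2^{|H_j|}$ translates of $[-\rho,\rho]^D$. Take a $\gamma/2$-net of their union. At each net point, select an affine function from item 1 that attains $\phi_j$ there. Let $\Phi'(x)$ be the maximum of the selected functions over all $j$. On the cube, $\Phi'\le\Phi$ everywhere and $\Phi'\ge\Phi-\gamma$ on $\mathcal B$. Hence
$$[x\in\mathcal B]\,[\Phi'\le-\gamma]\ \le\ F\ \le\ [\Phi'\le0].$$
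The outer two functions differ only outside $\mathcal B$ or where $|\Phi|\le\gamma$, which has probability at most $2\delta$. Both are polytopes with at most
$$m\big(2D+2^{D/\tau^2}(C\rho\sqrt D/\gamma)^D\big)=2^{\mathrm{poly}(D,\log2m,1/\delta)}$$
facets. The PRG of [OST19] for such polytopes therefore $3\delta$-fools $F$. Discard its dummy outputs. ∎

### 6.3 Small error

The next lemma uses the polynomial partitioning of Guth and Katz [GK15]. It is related to the semialgebraic regularity lemma of [TY24].

**Lemma 14.** Let $D=k(k+1)/2$ and $\varepsilon\in(0,1/2)$. There is $W$ with $\log W=O(D^2\log2D+D\log(1/\varepsilon))$ such that the following holds. Take a regular graph whose nontrivial normalized eigenvalues are at most $\varepsilon/W$ in absolute value. Let $P,Q$ map its vertices to symmetric $k\times k$ matrices. Then $\Pr[P(\sigma)\preceq Q(\sigma')]$ differs by at most $2\varepsilon$ between a random edge $(\sigma,\sigma')$ and an independent pair of vertices.

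*Proof.* Add a tiny positive multiple of $I$ to $Q$, so that no comparison changes when $P(\sigma)$ is perturbed by a uniform point $\xi$ of a small ball. The law of $P(\sigma)+\xi$ is absolutely continuous on $\mathbb R^D$.

Bisect this law $s$ times using Fact 5. Round $j=0,\dots,s-1$ halves all $2^j$ current sign classes with a polynomial of degree at most $2D2^{j/D}$. The product $g$ of these polynomials has degree at most $d=3D^22^{s/D}$.

The set $\{g\ne0\}$ has at most $W=(Cd)^D$ components, each of mass at most $2^{-s}$. A component on which $Y\mapsto[Y\preceq Q(\sigma')]$ is not constant meets the hypersurface $\det(Q(\sigma')-Y)=0$. For each $\sigma'$, these components have total mass at most
$$C^Dk\,d^{D-1}2^{-s}\le k(3CD^2)^D2^{-s/D}.$$
This is at most $\varepsilon$ for some $s=O(D^2\log2D+D\log(1/\varepsilon))$.

For a component $c$, let $\alpha_c(\sigma)=\Pr_\xi[P(\sigma)+\xi\in c]$. Let $\beta_c^-(\sigma')$ and $\beta_c^+(\sigma')$ be the minimum and maximum of $[Y\preceq Q(\sigma')]$ over $Y\in c$. The test lies between the two functions $\sum_c\alpha_c(\sigma)\beta_c^\pm(\sigma')$. Their means on an independent pair differ by at most $\varepsilon$. By the expander mixing lemma, passing to a random edge changes the mean of each summand by at most $\varepsilon/W$. ∎

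*Proof of Result 2.* The generator has the two-stage form of [MZ13, GOWZ10].

*Hashing.* Hash the variables pairwise independently into $J$ buckets, where $J$ is a power of two. Fill each bucket with 5-wise independent bits, using a separate $O(\log n)$-bit seed for each bucket.

To analyze this, apply Lemma 13 with $m=1$ and $D=k(k+1)/2$. Convolve $[\phi\le\pm\gamma/2]$ with a smooth product density supported on the cube of half-side $\gamma/(2\sqrt D)$. The resulting functions $f^\pm$ satisfy
$$[\phi\le-\gamma]\le f^-\le[\phi\le0]\le f^+\le[\phi\le\gamma].$$
Their fourth derivatives in unit directions are at most $(CD/\gamma)^4$.

Except with probability $|H|^2/J$, each bucket contains at most one variable of $H$. In that case, replace the buckets by uniform bits one at a time. At each step, condition on all variables outside the bucket and on its variable from $H$, if any. The sum $V$ of the remaining terms $x_ia_i$ has the same moments up to order four before and after the replacement, and $\mathbb E|V|^4\le3(\sum|a_i|^2)^2$.

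Apply Taylor's theorem, sum over the buckets, and average over the hash. Since $\sum_{i\notin H}|a_i|^2\le D$, the total error is at most
$$\delta+|H|^2/J+(CD/\gamma)^4(\tau^2D+D^2/J).$$
This is at most $2\delta$ for suitable $\tau=1/\mathrm{poly}(k/\delta)$ and $J=\mathrm{poly}(k/\delta)$.

*Recycling the seeds.* For a fixed hash, the test has the form $[\sum_{l\le J}P_l(\sigma_l)\preceq B]$, where $\sigma_l$ is the seed of bucket $l$. Generate these seeds as in [INW94]. The map $G_0$ is the identity, and $G_{j+1}$ outputs $(G_j(\sigma),G_j(\sigma'))$ for a random edge $(\sigma,\sigma')$ of an explicit expander. We use expanders of degree $\mathrm{poly}(W/\varepsilon)$ satisfying Lemma 14 with $\varepsilon=\delta/J$.

Let $e_j$ be the worst error of $G_j$ on tests of this form. Making $\sigma,\sigma'$ independent costs $2\varepsilon$, and then making each half uniform costs $e_j$. So $e_{j+1}\le2e_j+2\varepsilon$, and the final error is at most $2\delta$. The seed length is
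$$O\big(\log n+\log J\cdot\log(W/\varepsilon)\big)=O\big(\log n+k^4\log^2(k/\delta)\big).\qquad∎$$

## 7 The dependence on $k$

We first show that any small positive spectrahedron with a gap can be hidden inside a regular one.

**Lemma 15.** Let $Q(x)=Q_0+\sum_{i=1}^qx_iQ_i$ be symmetric of size $q$, with $\|Q_0\|\le2q^2$. Suppose $Q_1,\dots,Q_q\succeq0$ and $\sum_{i\ge1}\|Q_i\|\le q^2$. Put $\lambda=\lambda_{\max}(Q(x))$, a function of the first $q$ variables. If a distribution $\nu$ on $\mathbb R^n$ $1/10$-fools $\mathcal R_k$, then
$$\nu(\lambda\le0)\le\mathcal U(\lambda<1/q)+0.4,\qquad\mathcal U(\lambda\le0)\le\nu(\lambda<1/q)+0.4.$$

*Proof.* Apply Proposition 11 with $\kappa=q^9$, on variables $y$ disjoint from $x$. Let $\mu=\mathbb E\Gamma$ and $\eta=q^{-4}/2$. Define $S$ by
$$q^{-3}Q(x)\otimes I+I\otimes\sum_iy_iC_i\ \preceq\ (\mu+\eta)I.$$
Equivalently, $S=\{q^{-3}\lambda+\Gamma\le\mu+\eta\}$. The coefficients are positive semidefinite of norm at most $1/q$. Their squares sum to a matrix between $I$ and $2I$, and the constant term has norm at most $10$. So $S\in\mathcal R_k$. Likewise, $S_\pm=\{\Gamma\le\mu\pm\eta\}$ belong to $\mathcal R_k$.

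By Chebyshev's inequality, $\mathcal G=S_+\setminus S_-$ has $\mathcal U(\mathcal G^c)\le24/q$. Hence $\nu(\mathcal G^c)\le24/q+0.2$. On $\mathcal G$, the condition $\lambda\le0$ implies membership in $S$, and membership in $S$ implies $\lambda<1/q$. Both claims follow, since $48/q+0.3\le0.4$. ∎

A *monotone network* is an undirected graph with two terminals $a,b$ whose edges are labelled by variables. An edge is present when its variable is $-1$. The network accepts when the terminals are connected.

**Corollary 16.** If a distribution on the cube $1/10$-fools $\mathcal R_k$, then it $0.4$-fools every monotone network on $x_1,\dots,x_q$ with at most $q$ vertices and $q$ edges.

*Proof.* Add isolated vertices until there are $q$. Let $L_i$ be the Laplacian of the edges labelled $i$, and set
$$Q(x)=(e_a-e_b)(e_a-e_b)^{\mathsf T}-q\sum_i\tfrac{1-x_i}2L_i.$$
If the terminals are connected, Cauchy–Schwarz along a path gives $\lambda\le0$. Otherwise the indicator vector of the component of $a$ shows that $\lambda\ge1/q$. Apply Lemma 15. ∎

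We pass from general to monotone computation using Berkowitz's slice functions [Ber82]. Slices were applied to PRGs for monotone circuits in [KKM12]. Write $\mathrm{wt}(z)$ for the number of $-1$ entries of $z$.

**Lemma 17.** There is a constant $C_0$ such that the following holds whenever $w\ge2$ and $sw^{C_0}\le q$. Let $Z_1,\dots,Z_{128w}\subseteq\{-1,1\}^{2w}$. Suppose each $Z_j$ has a branching program of size $s$ and contains at most half of the slice $\{\mathrm{wt}=w\}$. If a distribution $\nu$ on the cube always has its first $256w^2$ bits in $\prod_jZ_j$, then $\nu$ does not $1/10$-fool $\mathcal R_k$.

*Proof.* Forget the edge directions in the program for $Z_j$. On any input, each non-sink node has exactly one active outgoing edge, so each component of active edges has exactly one sink. Thus the start is connected to the accepting sink exactly on $Z_j$.

Replace each edge labelled "$z_i=1$" by a monotone network for "at least $w$ of the other bits are $-1$". The two conditions agree on the slice. Thresholds have monotone formulas of polynomial size [Val84], and hence monotone networks of polynomial size. Combining with two more thresholds, we obtain a monotone network for
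$$g_j(z)=[\mathrm{wt}(z)>w]\vee[\mathrm{wt}(z)=w\text{ and }z\in Z_j].$$

Let $z^{(j)}$ be the $j$-th block of bits, and consider the sums $\sum_jg_j(z^{(j)})$ and $\sum_j[\mathrm{wt}(z^{(j)})\ge w]$. They are equal on the support of $\nu$. The slice has probability at least $1/(2\sqrt w)$, so their means under $\mathcal U$ differ by at least $32\sqrt w$.

Threshold both sums at the midpoint of their means. This gives two monotone networks of size at most $sw^{C_0}$ that agree under $\nu$. By Hoeffding's inequality, their acceptance probabilities under $\mathcal U$ differ by at least $1-2e^{-4}>0.96$. So $\nu$ has error more than $0.48$ on one of them, and Corollary 16 applies. ∎

*Proof of Result 4.* For item 1, take $Q(x)=\operatorname{diag}(x_1-1,\dots,x_q-1)$ in Lemma 15. Then $\mathcal U(\lambda\le0)=1$, while the Gaussian probability of $\lambda<1/q$ is at most $0.85^q$.

For item 2, let $w$ be odd, and let each $Z_j$ consist of the strings whose first $w$ bits have even weight. Swapping the two halves of a string shows that $Z_j$ contains exactly half of the slice. It has a program of size $O(w)$, so Lemma 17 applies with $w=k^{\Omega(1)}$. The uniform distribution on $\prod_jZ_j$, extended by uniform bits, is $(w-1)$-wise independent.

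For item 3, let $w=r+1$, and let $Z_j$ be the projection of the range of the PRG onto the $j$-th block. Then $|Z_j|\le2^r\le\frac12\binom{2w}w$. By Lemma 17, some $Z_j$ requires branching programs of size more than $q/w^{C_0}$. The triples $(k,j,z)$ with $z\in Z_j$ have length $O(r)$, and they can be recognized in time $2^{O(r)}$ by enumerating seeds. They form the required language in $\mathsf E$. ∎
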